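\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}}

\begin{document}
\title[Riesz means on polygons]{Riesz means and periodic cylinders on polygons and flat cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the term that follows the three Weyl terms in the Riesz means of the Laplacian on an arbitrary polygon, or on a closed flat surface with cone points. For every order $\gamma>1/2$ it is $E^{\gamma/2+1/4}$ times a uniformly almost periodic function of $\sqrt E$, given by a sum over the cylinders of periodic orbits. For $\gamma=1$ this yields a four-term expansion of the sum of the first $n$ eigenvalues, and the asymptotic profile conjectured by Strichartz. We then obtain a power saving for rational polygons. Finally, we show that the error term in Strichartz's conjecture is false.
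\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{flat cone} is the cross section of a cosmic string. It also appears at each corner of a polygon when two copies of the polygon are glued along their sides. On a single cone, waves can be computed by separation of variables. On a compact surface they return to the tips repeatedly and are diffracted each time, which makes the fine distribution of the eigenvalues hard to reach.

For a square there is no diffraction. The Hardy--Voronoi formula \cite{Ha} then expresses the oscillation of the Riesz means as a sum over periodic orbits. Strichartz \cite{St} conjectured that this behaviour is general. If $N$ is the counting function of a compact flat surface, possibly with corners and cone points, and $N_0$ is its three-term Weyl approximation, the conjecture reads
\begin{equation}\label{conj}
\frac1E\int_0^E\big(N(e)-N_0(e)\big)\,de=E^{-1/4}g(\sqrt E)+O(E^{-1/2}),
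\end{equation}
with $g$ uniformly almost periodic. For a general polygon it was not known that the left side tends to zero. In this work we prove that $g$ always exists, we compute it, and we disprove the rate $O(E^{-1/2})$.

\subsection{The Laplacian on a flat cone surface}
Let $X$ be a closed connected oriented surface with a flat metric outside a finite set $\Sigma\neq\emptyset$ of \emph{vertices}. Near $v\in\Sigma$ the metric is $dr^2+r^2d\theta^2$, $\theta\in\R/2\pi\sigma_v\mathbb Z$, with $\sigma_v>0$. Let $H$ be the Friedrichs Laplacian on $X$. We treat two problems together.
\begin{itemize}
\item \emph{Closed surfaces.} We put $\Pi=I$, $\varkappa=1$, $\mathsf B=0$.
\item \emph{Polygons.} Let $\Omega\subset\R^2$ be a bounded domain whose boundary consists of finitely many disjoint simple closed polygonal curves. Let $X$ be its double and $\iota$ the involution exchanging the two copies. We put $\Pi=\frac12(I\mp\iota^*)$, $\varkappa=\frac12$, $\mathsf B=\mp|\partial\Omega|/4\pi$. On the range of $\Pi$, $H$ is the Dirichlet (upper sign) or Neumann (lower sign) Laplacian of $\Omega$.
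\end{itemize}
Let $E_j=\lambda_j^2$ be the eigenvalues of $H$ on the range of $\Pi$, in increasing order. Set
\[
N_0(E)=\mathsf AE+\mathsf B\sqrt E+\mathsf C,\qquad
\mathsf A=\frac{\varkappa|X|}{4\pi},\qquad
\mathsf C=\frac{\varkappa}{12}\sum_{v\in\Sigma}\Big(\frac1{\sigma_v}-\sigma_v\Big).
\]
For a polygon with angles $\alpha_v$, $\mathsf C$ is the corner term $\sum(\pi^2-\alpha_v^2)/24\pi\alpha_v$.

\subsection{Results}
We use the following notation.
\begin{itemize}
\item Geodesics have unit speed and avoid $\Sigma$. A \emph{saddle connection} is a geodesic segment with both ends in $\Sigma$.
\item A \emph{cylinder} $\Cy$ is a maximal family of parallel, oriented, primitive closed geodesics of $X$. Their length is $\ell_\Cy$, and $|\Cy|$ is $\ell_\Cy$ times the width of the family.
\item $X$ is \emph{rational} if its linear holonomy group is finite. This holds when the directions of the sides of $\Omega$ differ by rational multiples of $\pi$.
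\item $R_\gamma(E)=\sum_j(E-E_j)_+^\gamma$, and
\[
W_\gamma(E)=\frac{\mathsf A}{\gamma+1}E^{\gamma+1}+\mathsf B\,\frac{\Gamma(\gamma+1)\Gamma(\frac32)}{\Gamma(\gamma+\frac32)}E^{\gamma+\frac12}+\mathsf CE^\gamma .
\]
\end{itemize}

\begin{theorem}[Explicit formula]\label{th1}
Let $\gamma>1/2$. For every polygon and every closed surface as above, the series
\begin{equation}\label{g}
g_\gamma(\lambda)=\varkappa\,\frac{2^{\gamma-\frac12}\Gamma(\gamma+1)}{\pi^{3/2}}\sum_{\Cy}\sum_{k\ge1}\frac{|\Cy|}{(k\ell_\Cy)^{\gamma+\frac32}}\cos\Big(k\ell_\Cy\lambda-\frac{\pi\gamma}2-\frac{3\pi}4\Big)
\end{equation}
converges absolutely and uniformly, and as $E\to\infty$
\begin{equation}\label{main}
R_\gamma(E)=W_\gamma(E)+E^{\frac\gamma2+\frac14}g_\gamma(\sqrt E)+o\big(E^{\frac\gamma2+\frac14}\big).
\end{equation}
\end{theorem}

\begin{theorem}[Rational case]\label{th2}
If $X$ is rational, the remainder in \eqref{main} is $O(E^{\frac\gamma2+\frac{(3-\gamma)_+}{10}+\eps})$ for every $\eps>0$.
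\end{theorem}

The left side of \eqref{conj} is $(R_1-W_1)/E$. It therefore equals $E^{-1/4}g_1(\sqrt E)+o(E^{-1/4})$, and the error is $O(E^{-3/10+\eps})$ in the rational case. Hence $g_1$ is the only candidate for $g$, and the next result shows that \eqref{conj} fails as stated.

\begin{theorem}[Failure of the conjectured rate]\label{th3}
There is a rational closed surface of genus two for which the remainder in \eqref{main}, with $\gamma=1$, is not $O(E^{1/2})$.
\end{theorem}

\begin{corollary}[Sums of eigenvalues]\label{cor}
In the setting of Theorem \ref{th1},
\begin{multline*}
\sum_{j=1}^nE_j=\frac{n^2}{2\mathsf A}-\frac{2\mathsf B}{3\mathsf A^{3/2}}n^{3/2}+\Big(\frac{\mathsf B^2}{2\mathsf A^2}-\frac{\mathsf C}{\mathsf A}\Big)n\\
-\Big(\frac n{\mathsf A}\Big)^{3/4}g_1\Big(\sqrt{\frac n{\mathsf A}}-\frac{\mathsf B}{2\mathsf A}\Big)+o(n^{3/4}).
\end{multline*}
\end{corollary}

\begin{remark}
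Terms of \eqref{g} with equal frequency have equal phase, so they cannot cancel. Thus a polygon has a periodic billiard trajectory if and only if $R_1-W_1$ is not $o(E^{3/4})$. The condition $\gamma>1/2$ is sharp for the absolute convergence of \eqref{g}, as the square shows.
\end{remark}

\begin{remark}
Strichartz also considers curved boundaries, mixed boundary conditions and positive curvature. These are not treated here. The example in Theorem \ref{th3} is a closed surface, and we do not decide whether the rate fails for some polygon.
\end{remark}

\subsection{The relation to the previous results}
The three Weyl terms are classical for the heat trace \cite{BS,Ko}. The two-term law for the counting function of a polygon is due to Vasil'ev \cite{Va}. Frank and Larson \cite[Section 6.1]{FL} proved $R_\gamma-W_\gamma=O(E^{(\gamma+1)/2})$ for polygons. This detects the corner term only for $\gamma>1$, and it never detects the oscillating term. Criner, M{\aa}rdby and Shapiro \cite{CMS} recently gave complete expansions for the integrable polygons, which have no diffraction.

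The formal sum over cylinders goes back to Richens and Berry \cite{RB}. Hillairet \cite{Hi} computed the singularity that a cylinder produces in the wave trace, and Proposition \ref{pII} is a quantitative form of his formula. Orbits that graze the vertices were analysed in \cite{BPS,FHH}, and these works suggest the mechanism behind Theorem \ref{th3}. All of them concern individual orbits. To sum over all orbits one needs a bound that is uniform in the length. This is Proposition \ref{pI}, the main new estimate.

Our method has a parallel in the work of D'Ancona, Yin and Zhang \cite{DYZ} on a cosmic string. They expand in angular harmonics at the tip and isolate the exceptional harmonic, which is described by a finite dimensional space of Bessel solutions. The remaining harmonics obey the Euclidean estimates. At frequency $\lambda$ and up to time $T$, we regard as exceptional the harmonics of order up to about $\sqrt{\lambda T}$. Every wave packet that hits a tip passes through them, and at fixed energy each harmonic carries only two Bessel solutions. Diffraction therefore acts as a perturbation of rank about $\sqrt{\lambda T}$, however often it occurs. We also use their summation of the cone kernel, together with two standard tools: wave packets \cite{CF} and the Rellich identity.

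The paper is organized as follows. Section \ref{s2} contains the analysis at a tip and Section \ref{s3} the geometric estimates. In Section \ref{s4} we propagate wave packets, and in Section \ref{s5} we prove the localized trace estimates. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s6}, and Theorem \ref{th3} in Section \ref{s7}.

\section{The cone kernel and the exceptional modes}\label{s2}

\subsection{Short times}
Write $\check F(r)=\frac1{2\pi}\int_0^\infty F(\mu)J_0(r\mu)\mu\,d\mu$ for the kernel of $F(|D|)$ on $\R^2$. On the infinite cone of angle $2\pi\sigma$, the kernel of $F(\sqrt H)$ is
\begin{equation}\label{cone}
\frac1{2\pi\sigma}\sum_{k\in\mathbb Z}e^{ik(\theta-\theta')/\sigma}\int_0^\infty F(\mu)J_{|k|/\sigma}(r\mu)J_{|k|/\sigma}(r'\mu)\,\mu\,d\mu .
\end{equation}

\begin{lemma}\label{short}
There is $t_0>0$ such that every even Schwartz function $F$ with Fourier transform supported in $[-t_0,t_0]$ satisfies
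\[
\Tr\Pi F(\sqrt H)=\mathcal W(F):=\int_0^\infty F(\mu)(2\mathsf A\mu+\mathsf B)\,d\mu+\mathsf CF(0).
\]
In particular, $\#\{j:|\lambda_j-\mu|\le1\}\lesssim1+\mu$.
\end{lemma}
\begin{proof}
By finite speed of propagation, the kernel is locally that of a plane or of a cone. For Gaussian $F$ we sum \eqref{cone} as in \cite[Section 4.1]{DYZ}, using Weber's identity, Schl\"afli's integral for $I_\nu$ and Poisson summation. On the diagonal the result is
\[
\sum_{|j|\le1/2\sigma}\check F\big(2r\sin(\pi\sigma|j|)\big)-\frac{\sin(\pi/\sigma)}{\pi\sigma}\int_0^\infty\frac{\check F(2r\cosh(\tau/2))}{\cosh(\tau/\sigma)-\cos(\pi/\sigma)}\,d\tau .
\]
Terms with $|j|=1/2\sigma$ are halved, and the integral is omitted if $1/\sigma$ is an integer. The formula extends to even Schwartz functions by density.

The term $j=0$ gives the area term. By scaling, the other terms integrate over the cone to a constant times $2\pi\int\check F(r)r\,dr=F(0)$. The constant is $\frac1{12}(\sigma^{-1}-\sigma)$, by the Gaussian case \cite[Proposition 1]{Ko}.

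For a polygon we must also integrate the kernel at $(x,\iota x)$. Near a vertex $\iota$ is $\theta\mapsto-\theta$, so only $k=0$ survives the angular integration in \eqref{cone}. The result does not depend on $\sigma$, and we may compute as if $\partial\Omega$ were straight. This gives $|\partial\Omega|\int_\R\check F(2|s|)\,ds=\frac{|\partial\Omega|}{2\pi}\int_0^\infty F$.
\end{proof}

Put $d(x)=\operatorname{dist}(x,\Sigma)$. After a dilation of $X$ we may assume that $t_0\ge200$ and that all closed geodesics are longer than $200$. We may also fix $r_0\ge100$ such that the discs of radius $4r_0$ about the vertices are disjoint and conical, and $B(x,20)$ is a Euclidean disc whenever $d(x)\ge r_0$.

\subsection{The exceptional modes}
Let $\mathcal H_M$ be the space of $L^2$ functions supported in the annuli $\{r_0/4\le d\le r_0\}$ that contain only harmonics $e^{ik\theta/\sigma_v}$ with $\nu=|k|/\sigma_v\le M$.

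\begin{lemma}\label{modes}
Let $1\le M\le\lambda$. There is a subspace $\mathcal E\subset\mathcal H_M$ of dimension $O(M)$ such that every $g\in\mathcal H_M\ominus\mathcal E$ can be written as $g=(H-\lambda^2)\tilde g$ with $\|\tilde g\|\lesssim\lambda^{-1}\|g\|$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be spanned by the restrictions to the annuli of $J_\nu(\lambda r)e^{ik\theta/\sigma_v}$ and $Y_\nu(\lambda r)e^{ik\theta/\sigma_v}$, $\nu\le M$. In each harmonic, solve the radial equation with zero Cauchy data at $r_0/4$. By Green's formula and $g\perp\mathcal E$, the Cauchy data vanish at $r_0$ too. So the solution, extended by zero, lies in the domain of $H$.

The function $w=r^{1/2}\tilde g_k$ solves $w''+qw=-r^{1/2}g_k$, where $q=\lambda^2-(\nu^2-\frac14)r^{-2}$ satisfies $q\sim\lambda^2$ and $|q'|\lesssim q$. Gronwall's inequality for $(|w'|^2+q|w|^2)^{1/2}$ gives the bound.
\end{proof}

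\subsection{Moving the trace away from the tips}
Let $\mathsf Y=\zeta(r)r\partial_r$ near each vertex, with $\zeta=1$ for $r\le2r_0$ and $\zeta=0$ for $r\ge3r_0$. Put
\[
\mathsf M=I-\nabla\mathsf Y,\qquad
P=-\operatorname{div}(\mathsf M\nabla)+\tfrac14\Delta\operatorname{div}\mathsf Y
=H-\tfrac12\big[H,\mathsf Y+\tfrac12\operatorname{div}\mathsf Y\big].
\]
The coefficients of $P$ vanish on $\{d\le2r_0\}$. An eigenfunction $\phi$ is bounded, and $r|\nabla\phi|\to0$ at the tips by its Bessel expansion. Hence the commutator has zero expectation, and
\begin{equation}\label{rel}
\langle P\phi,\phi\rangle=\langle H\phi,\phi\rangle .
\end{equation}

\section{Nearly periodic geodesics}\label{s3}

A unit tangent vector $\omega$ based at $x$ has orbit $\omega(t)$, with base point $x(t)$. Its \emph{clearance} on an interval $I$ is $\cl(\omega;I)=\inf_Id(x(t))$. If the clearance is at least $\rho$, the open $\rho$-neighbourhood of a planar segment is mapped onto a neighbourhood of the geodesic by a local isometry.

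Two vectors are \emph{$(u,\alpha)$-close} if parallel transport along a segment of length at most $u$ brings one within angle $\alpha$ of the other. Developing in the plane gives the \emph{shadowing property}. Suppose $\omega,\omega'$ are $(u,u/T)$-close and $\cl(\omega;[0,AT])>(2+A)u$. Then $\omega(t)$ and $\omega'(t)$ are $((1+A)u,u/T)$-close for $0\le t\le AT$. Below, $K$ denotes a sufficiently large constant depending on $X$.

Let $\omega_{\vartheta,b}$ be one of the two unit vectors normal to the ray of angle $\vartheta$ from a vertex, at distance $b$ along it. In the coordinates $\omega_{\vartheta,b}(t)$, Liouville measure is $d\vartheta\,db\,dt$. Hence, for $T\ge1$,
\begin{equation}\label{G1}
\big|\{\omega:\cl(\omega;[-T,T])\le u\}\big|\lesssim uT .
\end{equation}

\begin{lemma}\label{G2}
Let $T\ge1$ and $u>0$. The set $\mathcal N(u,T)$ of vectors $\omega$ that are $(u,u/T)$-close to $\omega(s)$ for some $s\in[T,2T]$ has measure $O(uT)$.
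\end{lemma}
\begin{proof}
We may assume that $u$ is small and, by \eqref{G1}, that $\rho=\cl(\omega;[0,s])\ge Ku$. Put $A=5+\operatorname{diam}X$. Repeated shadowing shows that, for $|t|\le AT$, we have $d(x(t))\ge\rho-C_1u$ and $\omega(t\pm s)$ is $(C_1u,C_1u/T)$-close to $\omega(t)$.

Develop the ball of radius $\rho$ about a point where the clearance $\rho$ is attained, and drop the perpendicular from a nearest vertex to the geodesic. This gives $\omega(\tau)=\omega_{\vartheta,b}$ with $|\tau|\le(A-3)T$ and $\rho-C_1u\le b\le\rho$. Moreover:
\begin{itemize}
\item[(i)] $\cl(\omega_{\vartheta,b};[-3T,3T])\ge b-C_1u$;
\item[(ii)] $\omega_{\vartheta,b}(\pm s)$ is $(C_1u,C_1u/T)$-close to $\omega_{\vartheta,b}$.
\end{itemize}
Fix the vertex and the choice of normal. It suffices to show that the set $\mathcal A$ of pairs $(\vartheta,b)$ obtained in this way has measure $O(u)$. We claim that, for a small $c>0$,
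\begin{equation}\label{sep}
(\vartheta,b),(\vartheta',b')\in\mathcal A,\quad \alpha:=|\vartheta-\vartheta'|\le cb/T\quad\Longrightarrow\quad\alpha\le Cu/T .
\end{equation}

Put $C_2=C_1(1+\operatorname{diam}X)$ and $K_1=4C_2$. Let $x^*(t)$ be the geodesic of $\omega_{\vartheta',K_1u}$, and let $s'$ be the time in (ii) for $(\vartheta',b')$. This geodesic is parallel to that of $\omega_{\vartheta',b'}$. Shadowing along the common perpendicular, (i) and (ii) show that $x^*(\pm s')$ is within $C_2u$ of $x^*(0)$. Thus $d(x^*(\pm s'))\le5C_2u$.

Now develop the strip given by (i) for $(\vartheta,b)$, with the axis at height $0$ and the vertex at height $b$. In one of the two time directions, $x^*$ is at height $b-K_1u\cos\alpha-|t|\sin\alpha$. For $|t|\le2T$ this height lies in $[0,b-C_1u)$. By (i) and the triangle inequality,
\[
5C_2u\ge K_1u\cos\alpha-C_1u+s'\sin\alpha\ge T\sin\alpha ,
\]
which proves \eqref{sep}.

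Divide the circle into arcs of length about $u/T$. Over each arc that carries points of $\mathcal A$, choose $(\vartheta_i,b_i)\in\mathcal A$ with $b_i$ at least half the supremum of $b$. Split the $\vartheta_i$ into $O(1)$ families with mutual distances greater than $Cu/T$. By \eqref{sep}, within a family the intervals of radius $cb_i/2T$ about the $\vartheta_i$ are disjoint. Hence $\sum b_i\lesssim T$ and $|\mathcal A|\lesssim u$.
\end{proof}

\begin{corollary}\label{cyl}
We have $\sum_{\ell_\Cy\le T}|\Cy|\lesssim T^2$, and hence $\sum_{k\ell_\Cy\le T}|\Cy|\lesssim T^2$.
\end{corollary}
\begin{proof}
Take finitely many cylinders with $\ell_\Cy\le T$. Consider the vectors based in $\Cy$, at distance more than $2u$ from its boundary, and within angle $u/2T$ of its direction. They belong to $\mathcal N(u,T)$. As $u\to0$ these sets have measure $(|\Cy|+o(1))u/T$ and are asymptotically disjoint. This proves the first bound. The second follows by a dyadic decomposition in $\ell_\Cy$.
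\end{proof}

For rational $X$ the first bound is contained in Masur's estimate \cite{Ma}.

Now let $d(x)\ge r_0$ and $u\le1$. We call $s\neq0$ a \emph{$u$-return} of $\omega$ if $\omega(s)$ is $(u,u/T)$-close to $\omega$, and $x(s)$ is the foot of the perpendicular from $x$ in $B(x,20)$. A \emph{twisted} $u$-return is defined in the same way, with $\iota\omega$ as the target. Returns of the same kind are at least $10$ apart. Let $n_u(\omega)$ count the returns $s\in[T/8,4T]$ of both kinds for which $\cl(\omega;[0,s])\ge Ku$.

\begin{lemma}\label{G3}
For $T\ge100$ and $j\ge1$ we have $|\{n_u\ge j\}|\lesssim uT/j$. Hence $\int n_u\,d\omega\lesssim uT\log T$.
\end{lemma}
\begin{proof}
By shadowing, a twisted return at $s$ makes $\omega(2s)$ $(Cu,Cu/T)$-close to $\omega$. So bounded $j$ is covered by Lemma \ref{G2}. If $j\ge5$, two returns of the same kind differ by some $\ell$ with $10\le\ell\lesssim T/j$. Shadowing then makes $\omega(\ell)$ $(Cu,Cu/T)$-close to $\omega$. Sum the measures of $\mathcal N(Cu,T')$ over dyadic $T'\lesssim T/j$.
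\end{proof}

\section{Wave packets and the propagator}\label{s4}

Let $100\le T\le\lambda^{1/3}$ and $h=(T/\lambda)^{1/2}$. \emph{Negligible} means $O(\lambda^{-N})$ for every $N$. Fix a real radial $\chi\in C_c^\infty(B(0,1))$ with $\|\chi\|_2=1$. For $z=(x,\xi)$ with $d(x)\ge r_0$, put
\[
\phi_z(y)=h^{-1}\chi\big((y-x)/h\big)e^{i\xi\cdot(y-x)},\qquad dz=(2\pi)^{-2}dx\,d\xi,\qquad\omega=(x,\xi/|\xi|).
\]
By Plancherel, $\int\phi_z\otimes\overline{\phi_z}\,dz$ is multiplication by a function with values in $[0,1]$. This function equals $1$ on the support of the coefficients of $P$.

Let $a(\mu)=\int a_0(s)e^{-is\mu}ds$ be real, with $a_0\in C_c^\infty(-1,1)$. Define
\[
Q=a(\sqrt H-\lambda)+a(-\sqrt H-\lambda),\qquad\Phi_z=Q\phi_z,\qquad\Psi_z=\lambda^{-2}QP\phi_z .
\]
By finite speed of propagation, $\Phi_z$ and $\Psi_z$ are supported in $B(x,2)$ and are given by the Euclidean formulas. Unless $\lambda/2\le|\xi|\le2\lambda$, they are negligible and decay rapidly in $\xi$. So all integrals in $z$ will be restricted to this range. There, $\lambda^{-2}P\phi_z$ has the same form as $\phi_z$, with $\chi$ ranging in a bounded set. Thus every statement about $\Phi_z$ in this section also holds for $\Psi_z$.

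With $m=(1+h\,||\xi|-\lambda|)^{-2}$, every set $\mathcal B$ of unit vectors satisfies
\begin{equation}\label{vol}
\int_{\omega\in\mathcal B}hm^2\,dz\lesssim\lambda|\mathcal B| .
\end{equation}

\subsection{Euclidean packets}
Take coordinates with $x=0$ and $\xi=|\xi|e_1$. Let $\Phi^t=e^{-it|D|}\beta_0(D)a(|D|-\lambda)\phi_z$, where $\beta_0$ is a smooth cutoff to $|\eta-\lambda e_1|\le\lambda/2$, equal to $1$ on half this ball. Then $\Phi^0-\Phi_z$ is negligible.

\begin{lemma}\label{euc}
For $|t|\le4T$,
\begin{equation}\label{form}
\Phi^t(y)=m\,e^{i\lambda(y_1-t)}A_t(y_1-t,\,y_2/h),
\end{equation}
with $A_t$ in a bounded subset of $\mathcal S(\R^2)$. On $|y_1-t|\ge2$, $\Phi^t$ and its derivatives are negligible in $L^2$.
\end{lemma}
\begin{proof}
The Fourier transform of $\Phi^t$ is $h\beta_0(\eta)\hat\chi(h(\eta-\xi))a(|\eta|-\lambda)e^{-it|\eta|}$. Put $\eta=(\lambda+\zeta_1,\zeta_2/h)$. Since $\lambda h^2=T$, the functions $|\eta|-\eta_1$ and $t(|\eta|-\eta_1)$ are $O(\zeta_2^2)$, and their $\zeta$-derivatives are polynomially bounded, uniformly in the parameters. The amplitude decays rapidly in $\zeta_2$, in $|\eta|-\lambda$ and in $h(\eta_1-|\xi|)$. It therefore decays rapidly in $\zeta$ and in $h(|\xi|-\lambda)$. This gives \eqref{form}.

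Next, $\Phi^t=\int a_0(s)e^{is\lambda}e^{-i(t+s)|D|}\beta_0(D)\phi_z\,ds$. By non-stationary phase, the integrand decays rapidly in $|y-(t+s)e_1|/h$. Since $h\le\lambda^{-1/3}$, the second claim follows.
\end{proof}

\subsection{Packets on the surface}
Let $\beta=\mathbf 1_{[\lambda/2,2\lambda]}(\sqrt H)$ and $U(t)=\beta e^{-it\sqrt H}$. Suppose that $h\le u\le1$, $0\le t\le4T$ and $\cl(\omega;[-3,t+3])\ge u$. Let $\pi$ be the local isometry from $(-3,t+3)\times(-u,u)$ into $X$ along the geodesic. Put
\[
V(t)=\pi_*\big(\chi_1(y_1-t)\chi_2(y_2/u)\Phi^t\big),
\]
where $\pi_*$ sums over preimages. Here $\chi_1\in C_c^\infty(-3,3)$ equals $1$ on $[-2,2]$, and $\chi_2\in C_c^\infty(-1,1)$ equals $1$ near $0$.

On the support rectangle, $\pi$ has bounded multiplicity. Indeed, either the image is embedded in a Euclidean disc, or it lies in a cone and subtends an angle at most $\pi$ at the tip.

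\begin{lemma}\label{prop}
Under these hypotheses, for every $N$,
\begin{equation}\label{p1}
\|U(t)\Phi_z-\beta V(t)\|\lesssim h^{1/2}m\,(h/u)^N .
\end{equation}
If moreover $t\ge10$ and $\omega$ has no $u$-return in $[t-5,t+5]$, then
\begin{equation}\label{p2}
|\langle U(t)\Phi_z,\Psi_z\rangle|\lesssim hm^2(h/u)^N .
\end{equation}
The same holds for $\iota^*\Psi_z$ and twisted returns, and for negative times. Without any hypothesis, the left side of \eqref{p2} is $O(hm^2)$.
\end{lemma}
\begin{proof}
Denote the right side of \eqref{p1} by $\delta$. Commute $\partial_t^2-\Delta$ with the cutoffs. Terms with a derivative on $\chi_1$ are negligible, so Lemma \ref{euc} gives
\[
\|(\partial_t^2+H)V\|\lesssim h^{-2}\delta=\lambda\delta/T .
\]
Also $V(0)=\Phi_z+O(\delta)$ and $\partial_tV(0)=-i\sqrt H\Phi_z+O(\lambda\delta)$. For the latter, apply finite speed of propagation to the even function $\mu a(\mu-\lambda)-\mu a(-\mu-\lambda)$. Since $\|\beta H^{-1/2}\|\le2/\lambda$, Duhamel's formula proves \eqref{p1}.

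As $(1-\beta)\Psi_z$ is negligible, it remains to estimate $\langle V(t),\Psi_z\rangle$. If the supports meet, the rectangle embeds in $B(x,20)$, and the foot $x(s)$ of the perpendicular from $x$ has $|s-t|\le5$. Both functions then have the form \eqref{form}, each in its own frame.

If the two directions differ by more than $u/T$, the central frequencies differ by at least $c\lambda u/T=c(u/h)h^{-1}$. Otherwise $\operatorname{dist}(x,x(s))>u$, and the two axes are at least $u/2$ apart in $B(x,2)$. In either case the rapid decay gives \eqref{p2}.
\end{proof}

\section{Localized trace estimates}\label{s5}

We now consider test functions localized at times of size $T$:
\begin{equation}\label{f}
f(\mu)=\frac1T\int\psi(t/T)e^{it(\lambda-\mu)}dt,\qquad\psi\in C_c^\infty([\tfrac12,2]),\quad100\le T\le\lambda^{1/3}.
\end{equation}
Constants depend on finitely many seminorms of $\psi$. Let $\mathsf s(T)$ be the number of saddle connections of length at most $10T$. It is finite, and it is $O(T^2)$ for rational $X$ by \cite{Ma}, applied to a finite translation cover.

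\begin{proposition}[Uniform bound]\label{pI}
For every $\eps>0$, $|\Tr\Pi f(\sqrt H)|\lesssim\lambda^{1/2}T^{1/2+\eps}$.
\end{proposition}

\begin{proposition}[Cylinder terms]\label{pII}
Suppose that $T$ is fixed or that $X$ is rational. Then, for every $\eps>0$ and large $\lambda$,
\[
\Tr\Pi f(\sqrt H)=\frac\varkappa T\sum_{\Cy,k}|\Cy|\Big(\frac\lambda{2\pi k\ell_\Cy}\Big)^{1/2}\psi\Big(\frac{k\ell_\Cy}T\Big)e^{i(\lambda k\ell_\Cy-\frac\pi4)}+O\big(\lambda^\eps T(1+\mathsf s(T))\big).
\]
\end{proposition}

It is essential that Proposition \ref{pI} loses no power of $\log\lambda$, since we have no polynomial bound on $\mathsf s(T)$ at our disposal in general.

We first reduce both statements to packets. Choose $a$ with $\int a^3=1$. Then
\[
f=\int f_\tau\,a(\cdot-\lambda-\tau)^2\,d\tau,\qquad f_\tau=f\,a(\cdot-\lambda-\tau).
\]
Each $f_\tau$ has the form \eqref{f}, with amplitude supported in $[\frac13,3]$ and seminorms decaying rapidly in $\tau$. Our estimates depend polynomially on the seminorms of $a$. So it suffices to treat $F=f\,a(\cdot-\lambda)^2$, with $\operatorname{supp}\psi\subset[\frac13,3]$.

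Write $F=\lambda^{-2}\mu^2F+\lambda^{-1}F_1$. The function $F_1$ is again of type \eqref{f}, and its trace is $O(\lambda)$ by Lemma \ref{short}. By \eqref{rel},
\begin{equation}\label{red}
\Tr\Pi F(\sqrt H)=\frac1T\iint\psi(t/T)e^{it\lambda}\langle\Pi U(t)\Phi_z,\Psi_z\rangle\,dt\,dz+O(1).
\end{equation}

\subsection{Proof of Proposition \ref{pI}}
Let $0<\eps\le1/4$ and $u_0=T^\eps h$. Let $\tau\ge0$ be the first time at which $d(x(\tau))=Ku_0$. We stop the packet at $t_*=\tau-r_0/2$ if $\tau\le4T$, and put $t_*=\infty$ otherwise. By \eqref{G1}, the set $\{t_*<\infty\}$ has measure $O(u_0T)$. Split \eqref{red} at $t=t_*$.

\step{Before the stopping time.}
Put $\mathcal B(u)=\{\cl(\omega;[0,4T])\le Ku\}\cup\{n_u\ge1\}$. By \eqref{G1} and Lemma \ref{G3}, $|\mathcal B(u)|\lesssim uT$.

For $t<t_*$, Lemma \ref{prop} applies with $u=u_0$. So the $t$-integral, divided by $T$, is $O(hm^2(T^{-\eps N}+n_{u_0}/T))$. If $\omega\notin\mathcal B(u)$ for some $u\in[u_0,1]$, it is $O(hm^2(h/u)^N)$.

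Sort the vectors by the first $u=2^ju_0\le1$, if any, for which $\omega\in\mathcal B(u)$. By \eqref{vol} and Lemma \ref{G3}, the contribution is at most a constant times
\[
\lambda\Big(u_0\log T+\sum_{j\ge0}2^ju_0T\,(2^jT^\eps)^{-N}+h^N\Big)\lesssim\lambda u_0\log T .
\]

\step{After the stopping time.}
Write $\psi(s)=\int\tilde\psi(\varrho)e^{(i\varrho-1)s}d\varrho$, with $\tilde\psi$ Schwartz, and put $\zeta=\lambda+(\varrho+i)/T$. The contribution equals $T^{-1}\int\tilde\psi(\varrho)\Tr(\Pi D)\,d\varrho$, where
\[
D=\int_{t_*<\infty}\int_{t_*}^\infty e^{it\zeta}\,U(t)\Phi_z\otimes\overline{\Psi_z}\,dt\,dz .
\]
We use the two orders of integration.

Integrating first in $z$ gives
\[
D=\int_0^\infty e^{it\zeta}\,U(t)\,Q\Big(\int_{t_*<t}\phi_z\otimes\overline{\phi_z}\,dz\Big)\lambda^{-2}PQ\,dt .
\]
The operator in brackets lies between $0$ and $I$, and $\|\lambda^{-2}PQ\|\lesssim1$ by interior ellipticity. Hence
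\begin{equation}\label{norm}
\|D\|\lesssim T .
\end{equation}

Integrating first in $t$ gives
\[
D=G\int_{t_*<\infty}e^{it_*\zeta}\,U(t_*)\Phi_z\otimes\overline{\Psi_z}\,dz,\qquad G=-i\beta(\sqrt H-\zeta)^{-1}.
\]
Here $\|G\|\le T$ and $\|G(H-\lambda^2)\|\lesssim\lambda(1+|\varrho|)$. By \eqref{p1} we may replace $U(t_*)\Phi_z$ by $V(t_*)$, with an error $O(T^{-1}h^{1/2}m)$.

The function $V(t_*)$ is supported in the annulus about the vertex that is being approached. In developed coordinates this vertex is a point $v$ with $|v_2|\le Ku_0$, and
\[
\partial_\theta=\pm\big((y_1-v_1)\partial_2-(y_2-v_2)\partial_1\big).
\]
Since $h^{-1}\le\lambda u_0$, formula \eqref{form} gives $\|\partial_\theta^NV(t_*)\|\lesssim(\lambda u_0)^Nh^{1/2}m$. Therefore $V(t_*)$ lies in $\mathcal H_M$, with $M=T^\eps\lambda u_0\le\lambda$, up to another error $O(T^{-1}h^{1/2}m)$.

Decompose its $\mathcal H_M$ part by Lemma \ref{modes}. We obtain
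\[
GU(t_*)\Phi_z=Ge_z+r_z,\qquad e_z\in\mathcal E,\qquad\|r_z\|\lesssim(1+|\varrho|)h^{1/2}m .
\]
Thus $D=D_1+D_2$, where the range of $D_1$ lies in $G\mathcal E$. By \eqref{vol}, the trace norm of $D_2$ is $O((1+|\varrho|)\lambda u_0T)$.

Let $\Pi_1$ be the orthogonal projection onto $G\mathcal E$. Then $D=\Pi_1D+(I-\Pi_1)D_2$, and \eqref{norm} gives
\[
|\Tr\Pi D|\le\|D\|\dim\mathcal E+\|D_2\|_1\lesssim(1+|\varrho|)\,TM .
\]
So this contribution is $O(M)=O(\lambda^{1/2}T^{1/2+2\eps})$. Renaming $\eps$ completes the proof.\qed

\subsection{Proof of Proposition \ref{pII}}\label{s52}
Let $u=\lambda^\eps h$ with $\eps$ small, so that the right side of \eqref{p2} is negligible. Let $J(z)$ and $J^\iota(z)$ be the values of $T^{-1}\int\psi(t/T)e^{it\lambda}\langle U(t)\Phi_z,\cdot\,\rangle dt$ on $\Psi_z$ and $\iota^*\Psi_z$. The integral in \eqref{red} is $\varkappa\int J\,dz$, to which $\mp\frac12\int J^\iota dz$ is added for a polygon.

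\step{Packets that meet a vertex in both time directions.}
Let $\mathcal Z(u)$ be the set of $\omega$, based in $\{d\ge r_0\}$, whose clearance is at most $Ku$ both on $[0,4T]$ and on $[-4T,0]$. Develop the geodesic between its first approaches to distance $Ku$ in the two directions. Outside a null set, the two vertices are then joined by a saddle connection of some length $\ell\le10T$. The vector $\omega$ is within distance $O(u)$ and angle $O(u/\ell)$ of it. Hence $|\mathcal Z(u)|\lesssim u^2\mathsf s(T)$, and this set contributes $O(\lambda u^2\mathsf s(T))=O(\lambda^{2\eps}T\mathsf s(T))$.

Suppose that $\omega\notin\mathcal Z(u)$ and $\cl(\omega;[0,4T])<Ku/2$. Then the backward clearance exceeds $Ku$. There is no return of either kind in $[-4T,-T/8]$, because shadowing would transfer the clearance to positive times. Lemma \ref{prop}, applied to $\Psi_z$ for negative times, shows that $J$ and $J^\iota$ are negligible. In the remaining case, $\cl(\omega;[0,4T])\ge Ku/2$, the lemma applies for positive times.

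\step{Twisted returns.}
A twisted return identifies the two ends of the developed strip by an orientation reversing isometry. This is a glide reflection whose axis is within distance $O(u)$ and angle $O(u/T)$ of $\omega$. The axis projects to a closed geodesic of length at most $10T$. The involution $\iota$ preserves it and exchanges its two sides, so it is the middle geodesic of its cylinder.

There are $O(\mathsf s(T))$ such cylinders, since an oriented saddle connection bounds at most one on its left. Each accounts for a set of vectors of measure $O(u^2)$. So $\int J^\iota dz=O(\lambda u^2\mathsf s(T))$.

\step{Ordinary returns.}
Here the identification is an isometry with rotation angle at most $u/T$. Only finitely many rotation angles are possible. For rational $X$ this is the definition. For fixed $T$, it holds because a geodesic of bounded length crosses boundedly many edges of a fixed triangulation. So for large $\lambda$ the identification is a translation, and there is a closed geodesic through $x$.

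Represent each closed geodesic through $x$ of length in $[T/8,4T]$, primitive or not, by its displacement vector $p\in T_xX$. Put
\[
J_p(z)=\lambda^{-2}\big\langle F(|D|)\phi_z,\,(P\phi_z)(\cdot-p)\big\rangle_{L^2(\R^2)}.
\]
By Lemma \ref{euc}, $J_p=O(hm^2/T)$, and $J_p$ is negligible unless the angle between $\xi$ and $p$ is at most $u/10T$. In that case $p$ produces a $u$-return in each time direction in which the clearance is at least $Ku/2$. Together with \eqref{p1} and the discussion above, this shows that
\begin{equation}\label{Delta}
\mathcal D(z):=J(z)-\sum_pJ_p(z)\quad\text{is negligible for }\omega\notin\mathcal Z(u).
\end{equation}
If $\omega\in\mathcal Z(u)$ and $J_p$ is not negligible, then $x$ is within $O(u)$ of the boundary of the cylinder of $p$. Each cylinder, with all its multiples, thus contributes $O(\lambda u^2/T)$ to the integral of $\sum_p|J_p|$ over $\mathcal Z(u)$. So we may replace $J$ by $\sum_pJ_p$ everywhere.

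\step{Summation.}
Let $\psi_1$ be the amplitude of $F$ in the form \eqref{f}. For $r\sim T$, the expansion of $J_0$ gives
\[
\check F(r)=\frac1T\Big(\frac\lambda{2\pi r}\Big)^{1/2}\psi_1(r/T)\,e^{i(\lambda r-\frac\pi4)}+O(\lambda^{-1/2}T^{-5/2}),
\]
and the expansion may be differentiated. With $\hat p=p/|p|$, Fourier inversion gives
\begin{align}
\int J_p\,\frac{d\xi}{(2\pi)^2}&=\lambda^{-2}\int h^{-2}\chi\Big(\frac{y-x}h\Big)^2P_{y'}\big[\check F(|y'+p-y|)\big]_{y'=y}\,dy\notag\\
&=\check F(|p|)\,\langle\mathsf M(x)\hat p,\hat p\rangle+O(h^2\lambda^{1/2}T^{-3/2}).\label{Jp}
\end{align}
We used that $\chi$ is even and that $\lambda^{-1}\le h^2$. Along a geodesic, $\langle\mathsf M\dot x,\dot x\rangle=1-\frac d{dt}\langle\mathsf Y,\dot x\rangle$. So the integral of $\langle\mathsf M\hat p,\hat p\rangle$ over $\Cy$ is $|\Cy|$. By Corollary \ref{cyl}, the errors in \eqref{Jp} add up to $O(hT)$. This proves the proposition.\qed

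\section{Riesz means}\label{s6}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
The convergence of \eqref{g} follows from Corollary \ref{cyl}. Indeed, the terms with $k\ell_\Cy\ge T$ add up to $O(T^{1/2-\gamma})$.

Let $E=\lambda^2$ and write $(\lambda^2-\mu^2)_+^\gamma=\int\mathsf k(t)e^{-it\mu}dt$. The function $\mathsf k$ is even, and for $t\ge1$
\[
\mathsf k(t)=2\operatorname{Re}\Big[\frac{\Gamma(\gamma+1)}{2\pi}(2\lambda)^\gamma(it)^{-\gamma-1}e^{i\lambda t}\big(1+b(\lambda t)\big)\Big],
\]
where $b$ is a symbol of order $-1$. Take a partition $1=\varphi_0(t)+\sum_T\varphi(|t|/T)$ over dyadic $T\ge128$, with $\operatorname{supp}\varphi\subset[\frac12,2]$. It gives
\[
(\lambda^2-\mu^2)_+^\gamma=F_0+\sum_TF_T,\qquad F_T(\mu)=2(\lambda/T)^\gamma\operatorname{Re}\big[f_T(\mu)+f_T(-\mu)\big].
\]
The $f_T$ are given by the integral \eqref{f} with uniformly bounded amplitudes. For $\mu\ge0$, the terms $f_T(-\mu)$ are negligible.

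\step{Short times.}
The Fourier transform of $f_T$ vanishes near $0$, so all moments of $f_T$ on $\R$ vanish. Hence $\mathcal W(F_T)=O((\lambda T)^{-N})$. By Lemma \ref{short}, $\Tr\Pi F_0(\sqrt H)=\mathcal W(F_0)$, which equals $W_\gamma(E)$ up to a negligible error.

\step{Long times.}
Let $T_0\sim\lambda^{1/3}/10$ be dyadic. Choose a Schwartz function $q\ge\mathbf 1_{[-1,1]}$ with Fourier transform supported in $[-1,1]$. For $\mu\in[\lambda/2,2\lambda]$, decompose $q(T_0(\cdot-\mu))$ with the same partition. Lemma \ref{short} and Proposition \ref{pI} give
\[
\#\{j:|\lambda_j-\mu|\le T_0^{-1}\}\lesssim\frac\lambda{T_0}+\sum_{T\le2T_0}\frac T{T_0}\lambda^{1/2}T^{1/2+\eps}\lesssim\lambda^{1/2}T_0^{1/2+\eps}.
\]
For $T>T_0$ and $\mu\ge0$ we have $|F_T(\mu)|\lesssim(\lambda/T)^\gamma(1+T_0|\mu-\lambda|)^{-N}$. So these terms contribute $O(\lambda^{\gamma+1/2}T_0^{1/2+\eps-\gamma})$ in total.

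\step{Intermediate times.}
Let $\eps<\gamma-\frac12$ and $T_1\le T_0$. By Proposition \ref{pI}, the terms with $T_1<T\le T_0$ contribute $O(\lambda^{\gamma+1/2}T_1^{1/2+\eps-\gamma})$. To the terms with $T\le T_1$ we apply Proposition \ref{pII}. Their main parts add up to $\lambda^{\gamma+1/2}$ times the series \eqref{g}, smoothly truncated at $k\ell_\Cy\sim T_1$. The symbol $b$ contributes only $O(\lambda^{\gamma-1/2})$. Therefore
\[
\big|R_\gamma-W_\gamma-\lambda^{\gamma+\frac12}g_\gamma(\lambda)\big|\lesssim\lambda^{\gamma+\frac12}T_1^{\frac12+\eps-\gamma}+\lambda^{\gamma+\eps}\sum_{T\le T_1}T^{1-\gamma}(1+\mathsf s(T)).
\]
Letting first $\lambda\to\infty$ and then $T_1\to\infty$ proves Theorem \ref{th1}. For rational $X$ we use $\mathsf s(T)\lesssim T^2$ and take $T_1\sim\lambda^{1/5}$, which proves Theorem \ref{th2}.\qed

\subsection{Proof of Corollary \ref{cor}}
We have $\sum_{j\le n}E_j=\max_E(nE-R_1(E))$. The function $nE-W_1(E)$ has second derivative $-\mathsf A+o(1)$. Its maximum point $E^*$ satisfies
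\[
\sqrt{E^*}=\sqrt{n/\mathsf A}-\mathsf B/2\mathsf A+O(n^{-1/2}),
\]
and its maximum equals the first three terms of the corollary up to $O(n^{1/2})$. The perturbation $R_1-W_1=O(E^{3/4})$ moves the maximum point by $O(n^{3/8})$, and so changes $\sqrt E$ by $o(1)$. Since $g_1$ is uniformly continuous, \eqref{main} gives the result.\qed

\section{Failure of the conjectured rate}\label{s7}

We prove Theorem \ref{th3}. Let $\Lambda\subset\R^2$ be a lattice in which distinct vectors have equal length only if they are opposite. Choose two points of $\R^2/\Lambda$ that lie on no common closed geodesic. Let $X$ be a double cover branched at these points, dilated as in Section \ref{s2}.

Fix a primitive $w\in\Lambda$, and put $\ell=|w|$ and $T=2\ell$. Constants may now depend on $w$. Choose $\delta\in(0,1)$ so that $T$ is the only length of a lattice vector within $5\delta$ of $T$. Take $f=\int\kappa(t)e^{it(\lambda-\mu)}dt$, where $\kappa\ge0$ is supported within $\delta$ of $T$. Take $a_0\ge0$ even and supported in $(-\delta,\delta)$, and normalize so that $(\kappa*a_0*a_0)(T)=1$. We claim that $F=fa(\cdot-\lambda)^2$ satisfies
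\begin{equation}\label{second}
\Tr F(\sqrt H)=2|X|\Big(\frac\lambda{2\pi T}\Big)^{1/2}e^{i(\lambda T-\frac\pi4)}-\frac{4\ell}\pi e^{i\lambda T}+o(1).
\end{equation}

\step{Reduction to a pointwise limit.}
The error in \eqref{red} is $o(1)$, by Proposition \ref{pI} applied to $F_1$. So is the total error from \eqref{Jp}. Hence $\int\sum_pJ_p\,dz$ gives the first term of \eqref{second}, and it remains to find $\int\mathcal D\,dz$.

For any $u\in[h,c]$, with $c$ small, the proof of \eqref{Delta} gives $|\mathcal D|\lesssim hm^2(h/u)^N$ outside $\mathcal Z(u)$. Everywhere, $|\mathcal D|\lesssim hm^2$. The set $\mathcal Z(u)$ lies within $O(u)$ of finitely many oriented saddle connections. Along one of them, taken as the first axis, put
\[
q=(q_1,q_2,q_3)=\big(\lambda^{1/2}x_2,\ \lambda^{-1/2}\xi_2,\ h(\xi_1-\lambda)\big).
\]
Then $dz=(2\pi)^{-2}h^{-1}dx_1dq$, and $\mathcal D/h$ has an integrable majorant independent of $\lambda$. So it suffices to find the limit of $e^{-i\lambda T}\mathcal D/h$ for fixed $(x_1,q)$.

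\step{Passing a vertex.}
Let $S_s=e^{is\partial^2/2}$ on $L^2(\R)$, with kernel $S_s(y)=(2\pi is)^{-1/2}e^{iy^2/2s}$. For $\varphi\in\mathcal S(\R)$ put
\[
V_\varphi(t,y)=\lambda^{1/4}e^{i\lambda(y_1-x_1-t)}a_0(y_1-x_1-t)\,(S_{y_1-x_1}\varphi)(\lambda^{1/2}y_2).
\]
In $L^2$, $(\partial_t^2-\Delta)V_\varphi=O(1)$ and $(\Delta+\lambda^2)V_\varphi=O(\lambda)$. As in Lemma \ref{prop}, $V_\varphi$ follows $U(t)$ up to $o(1)$ while it meets no vertex.

The Fourier transform computed in Lemma \ref{euc} shows that $h^{-1/2}\Phi_z=V_{\varphi_q}(0)+o(1)$ and $h^{-1/2}\Psi_z=\mathsf M_{11}V_{\varphi_q}(0)+o(1)$. Here $\mathsf M_{11}$ is evaluated at $(x_1,0)$, and
\[
\varphi_q(y)=T^{-1/4}e^{iq_2(y-q_1)}\int\chi\big(s,T^{-1/2}(y-q_1)\big)e^{iq_3s}ds .
\]
Note that $(2\pi)^{-2}\int\varphi_q\otimes\overline{\varphi_q}\,dq=I$.

Suppose that a vertex lies on the axis at $y_1=x_1+b$, and that $S_b\varphi\in C_c^\infty(0,\infty)$. Then $V_\varphi$ vanishes to infinite order on the half-line $\{y_1=x_1+b,\ y_2\le0\}$. It therefore lifts to an approximate solution on $X$ that passes above the vertex. The same holds below the vertex. By density and unitarity, at each vertex an arbitrary profile splits, up to $o(1)$, into its restrictions $\mathbf 1_\pm$ to the two half-lines.

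All pieces project onto the same line of the torus. So $J/h$ and $J_p/h$ tend to $0$ unless this line has direction $\pm w$. There are eight oriented saddle connections with these directions, all of length $\ell$.

Along each of them, the packet meets a branch point twice, after distances $b$ and $b+\ell$. The pieces that pass twice on the same side return to the initial sheet, and the others arrive on the other sheet. The single relevant term $J_p$ corresponds to the free evolution $S_{2\ell}$. Hence
\begin{gather*}
e^{-i\lambda T}\mathcal D/h\to-\mathsf M_{11}\langle S_{\ell-b}BS_b\varphi_q,\varphi_q\rangle,\\
B=\mathbf 1_+S_\ell\mathbf 1_-+\mathbf 1_-S_\ell\mathbf 1_+ .
\end{gather*}

\step{The integral in $q$.}
Insert the factor $e^{-\eps^2(q_1^2+q_2^2)}$ and let $\eps\to0$, using dominated convergence. The regularized integral is $\Tr(BS_bG_\eps S_{\ell-b})$. Here $G_\eps$ is the Weyl operator whose symbol is this Gaussian convolved with a fixed Schwartz function of integral one.

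By stationary phase, $S_bG_\eps S_{\ell-b}$ has kernel $S_\ell(y-y')r_\eps(\eps y,\eps y')$, with $r_\eps$ bounded in $\mathcal S(\R^2)$ and $r_\eps(0)\to1$. On $\{yy'<0\}$ we have $|y-y'|=|y|+|y'|$, so we may integrate by parts in this variable. The limit is the oscillatory integral
\[
\iint_{yy'<0}S_\ell(y-y')^2\,dy\,dy'=\frac1{2\pi i\ell}\int_\R|s|\,e^{is^2/\ell}ds=\frac1{2\pi}.
\]
Since $\mathsf Y$ vanishes at the vertices, $\int_0^\ell\mathsf M_{11}\,dx_1=\ell$. The eight saddle connections thus give $-8\ell/2\pi$, which proves \eqref{second}.

\step{Conclusion.}
Suppose that
\[
Z(\mu)=\mu^{-1}\big(R_1(\mu^2)-W_1(\mu^2)-\mu^{3/2}g_1(\mu)\big)
\]
is bounded for $\mu\ge1$. Up to a negligible error, $\Tr F(\sqrt H)=\frac12\int_1^\infty R_1(\mu^2)(F'/\mu)'\,d\mu$. In this integral the part $W_1$ is negligible, and the part $\mu^{3/2}g_1$ gives the first term of \eqref{second} up to $o(1)$. Therefore
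\[
\frac12\int_1^\infty Z(\mu)F''(\mu)\,d\mu=-\frac{4\ell}\pi e^{i\lambda T}+o(1).
\]
Now $F$ is a fixed function of $\mu-\lambda$, and $\int F''(\mu)e^{i(\mu-\lambda)T}d\mu=-2\pi T^2$. Multiplying by $e^{-i\lambda T}$ and averaging in $\lambda$, we find
\[
\lim_{L\to\infty}\frac1L\int_1^LZ(\mu)e^{-2i\ell\mu}d\mu=\frac1{\pi^2\ell}.
\]
Different primitive pairs $\pm w$ give different frequencies. Bessel's inequality then yields $\sum_{\pm w}|w|^{-2}\le\pi^4\sup|Z|^2$. This sum diverges, because the primitive vectors have positive density in $\Lambda$. The contradiction proves Theorem \ref{th3}.\qed

\begin{thebibliography}{99}
\bibitem{BS} M. van den Berg and S. Srisatkunarajah, \emph{Heat equation for a region in $\R^2$ with a polygonal boundary}, J. London Math. Soc. 37 (1988).
\bibitem{BPS} E. Bogomolny, N. Pavloff and C. Schmit, \emph{Diffractive corrections in the trace formula for polygonal billiards}, Phys. Rev. E 61 (2000).
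\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations 3 (1978).
\bibitem{CMS} A. Criner, G. M{\aa}rdby and J. Shapiro, \emph{Asymptotics for Riesz means of integrable polygons}, arXiv:2611.29481.
\bibitem{DYZ} P. D'Ancona, Z. Yin and J. Zhang, \emph{Dispersive and Strichartz estimates for Dirac equation in a cosmic string spacetime}, arXiv:2501.10850.
\bibitem{FHH} G. A. Ford, A. Hassell and L. Hillairet, \emph{Wave propagation on Euclidean surfaces with conical singularities. I: Geometric diffraction}, J. Spectr. Theory 8 (2018).
\bibitem{FL} R. L. Frank and S. Larson, \emph{Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains}, arXiv:2407.11808.
\bibitem{Ha} G. H. Hardy, \emph{On the expression of a number as the sum of two squares}, Quart. J. Math. 46 (1915).
\bibitem{Hi} L. Hillairet, \emph{Contribution of periodic diffractive geodesics}, J. Funct. Anal. 226 (2005).
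\bibitem{Ko} A. Kokotov, \emph{Compact polyhedral surfaces of an arbitrary genus and determinants of Laplacians}, arXiv:0906.0717.
\bibitem{Ma} H. Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990).
\bibitem{RB} P. J. Richens and M. V. Berry, \emph{Pseudointegrable systems in classical and quantum mechanics}, Physica D 2 (1981).
\bibitem{St} R. S. Strichartz, \emph{Average error for spectral asymptotics on surfaces}, arXiv:1301.4963.
\bibitem{Va} D. G. Vasil'ev, \emph{Two-term asymptotics of the spectrum of a boundary value problem in the case of a piecewise smooth boundary}, Soviet Math. Dokl. 33 (1986).
\end{thebibliography}
\end{document}
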